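# A localisation–delocalisation transition for the Anderson Hamiltonian with white noise potential, conditioned on its principal eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We condition the Anderson Hamiltonian with white noise potential on a large torus to have its principal eigenvalue below a fixed level $x$. In three dimensions the principal eigenfunction then undergoes a phase transition. It is localised if $x$ is large. If $x$ is very negative, it spreads uniformly over the torus and the spectral gap is at least of diffusive order. In two dimensions there is no such extended phase: for every $x$, the rescaled eigenfunction concentrates at a single point.

## 1 Introduction

Let $\mathscr H=\Delta+\xi$ be the renormalised Anderson Hamiltonian with white noise $\xi$ on the torus $\mathbb T_L=\mathbb R^d/L\mathbb Z^d$, where $d\in\{2,3\}$. Write $\lambda=\lambda_1>\lambda_2\ge\cdots$ for its eigenvalues and $\psi\geq 0$ for its principal eigenfunction, normalised so that $\mu=L^{-d}\psi^2\,dy$ is a probability measure. As $L\to\infty$, rare peaks of the noise drive $\lambda$ to infinity. We ask what becomes of $\psi$ when this is forbidden, that is, under
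$$\mathbb P_x=\mathbb P(\,\cdot\mid\lambda<x),\qquad x\in\mathbb R .$$
Let $\hat\mu$ be the image of $\mu$ on the unit torus, and let $Z$ be a uniform point of that torus. We find levels $x_0<x_1$ such that, in law under $\mathbb P_x$ as $L\to\infty$,
$$\hat\mu\longrightarrow\begin{cases}\delta_Z&\text{if }d=2,\ x\in\mathbb R,\\ \delta_Z&\text{if }d=3,\ x\ge x_1,\\ \text{Lebesgue measure}&\text{if }d=3,\ x\le x_0.\end{cases}$$

### 1.1 Main challenge and literature

The operator was constructed by Allez and Chouk [2] for $d=2$ and by Labbé [16] for $d\le3$. Chouk and van Zuijlen [6] proved that, on a planar box, $\lambda/\log L$ converges to the optimal constant in Ladyzhenskaya's inequality. Their proof includes an upper bound on the probability of $\{\lambda\le x\}$. Hsu and Labbé [14] obtained the asymptotics for all $d\le3$. In one dimension, Dumaz and Labbé [9] proved that the leading eigenfunctions are localised. To our knowledge the eigenfunction has not been studied under $\mathbb P_x$.

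Scaling theory [1] predicts a transition between localised and extended states in three dimensions, and none in two. For the lattice Anderson model, recent preprints [19, 20] establish absolutely continuous spectrum at weak disorder for $d\ge3$ and pure point spectrum for $d=2$. We show that the same dependence on the dimension governs the lower deviations of $\lambda$. Our results concern the conditioned ground state and say nothing about the spectral type of the unconditioned operator.

There are two close precedents. Basu, Ganguly and Sly [4] showed that planar last passage geodesics delocalise under every lower large deviation. Sabot, Tarrès and Zeng [23, 24] associated a positive random Schrödinger operator with the vertex reinforced jump process. That lattice model has an ordered phase for $d\ge3$ by Disertori, Spencer and Zirnbauer [7] (see also [25]), and none for $d=2$ [15, 22]. From [7] we take the idea of controlling order through effective resistances in the network defined by a positive solution.

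The arguments of [7] rest on exact supersymmetric identities, which $\mathbb P_x$ lacks. Moreover, our potential is a distribution, and we condition on a non-local event of probability $e^{-cL^d}$. We rely instead on the convexity of $\{\lambda<x\}$. Convexity determines how far the potential can be raised before the constraint is violated. It also turns one small probability for the Green function into a bound on its whole lower tail. For $d=3$ these facts close a bootstrap in $L$.

For $d=2$ we use the subadditive energies of homogenisation theory, together with the observation that they are almost additive at some scale (compare [3]). We show that this is incompatible with the quasi-invariance of the noise unless $\psi$ is concentrated. For large $x$ we use a multiscale analysis in the manner of [11, 8], with a conditioned version of Wegner's estimate [27].

Two questions remain open. We do not show that the transition in $d=3$ occurs at a single level. In $d=2$ we obtain localisation on bounded scales only for large $x$, and on scale $o(L)$ for the other levels.

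### 1.2 Outline

Section 2 states four ingredients and the main theorems. Sections 3, 4 and 5 derive the theorems from the ingredients. The ingredients are proved in Sections 6 and 7.

### 1.3 Notation

We write $\langle f\rangle=L^{-d}\int_{\mathbb T_L}f$, and $\langle f\rangle_B$ for the average over a set $B$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Distances and balls $B(y,r)$ are those of the torus, and $\lambda(B)$ is the principal Dirichlet eigenvalue in $B$. Operator inequalities are meant in the sense of forms. Constants $c,C>0$ may change from line to line. They never depend on $L$ or on the mollification parameter $\varepsilon$.

## 2 Main results

The main results are Theorems 2.7, 2.8 and 2.9. We first describe the setting and the ingredients.

Fix a smooth even probability density $\kappa$ supported in the unit ball, and put $W_\varepsilon=\varepsilon^{-d}\kappa(\cdot/\varepsilon)*W$ for a distribution $W$. Let $V=\xi_\varepsilon-c_\varepsilon$, where $c_\varepsilon$ is the renormalisation constant of [16]. We need only the following facts about the limit $\varepsilon\downarrow0$.

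**Theorem 2.1** ([16, Theorem 1], [18], [12, Theorem 1.4], [13, Theorem 1.1]).

(a) *For $L\ge2$ the eigenvalues of $\Delta+V$ on $\mathbb T_L$ converge in probability to those of the Anderson Hamiltonian. Its principal eigenvalue is simple, and the principal eigenfunctions converge in probability in $L^2$.*

(b) *On $\mathbb R^d$, the solution of $\partial_tu=\Delta u+Vu$ with $u(0)=1$ converges in probability, locally uniformly on $(0,\infty)\times\mathbb R^d$, to the solution of the parabolic Anderson model started from $1$.*

The renormalisation constants in these references agree up to bounded terms, which do not affect our use of (b).

**Convention.** Except in the statements of Theorems 2.7–2.9, the symbols $\mathscr H,\lambda,\psi,\mathbb P_x$ refer from now on to the smooth operator $\Delta+V$. The parameter $\varepsilon$ is small, depending only on an upper bound for $|x|$.

The first ingredient describes shifts of the noise. Define the free energy and the pressure by
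$$F(x)=-L^{-d}\log\mathbb P(\lambda<x),\qquad p=p(x)=-F'(x).$$

**Theorem 2.2** (Section 6). *The function $F$ is convex and $0\le p\le\sqrt{2F}$. For all $W\in L^2(\mathbb T_L)$,*
$$e^{-p\int W-\frac12\|W\|^2}\le\frac{\mathbb P(\lambda(\xi+W)<x)}{\mathbb P(\lambda(\xi)<x)}=\mathbb E_x\,e^{\xi(W)-\frac12\|W\|^2}\le e^{-p\int W}.\tag{2.1}$$

For $W\ge0$ the ratio in (2.1) equals $\mathbb P_x(x-\mathscr H>W_\varepsilon)$.

**Theorem 2.3** (Section 7).

(a) *For $L\ge1$ we have $0<c(x)\le p\le\sqrt{2F(x)}\le C\max(1,-x)$. Moreover $F(x)\to0$ as $x\to\infty$, uniformly in $L$ and $\varepsilon$.*

(b) *There is a constant $C_0$ such that $c|x|\le p\le\sqrt{2F(x)}\le C|x|$ whenever $x\le-C_0$ and $L\ge L_x:=C_0|x|^{-1/2}$.*

The roughness of the noise enters only through the next notion.

**Definition 2.4.** Let $t\ge1$. A ball $B$ of radius $r$ is *$t$-good* if there are $w\in C^2(B)$ and $U\in L^2(B)$ with
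$$1\le w\le2,\qquad(\Delta+V)w=Uw,\qquad\|U\|_{L^2(B)}\le t\,r^{d/2-2}.$$
A ball is *good* if it is $1$-good.

**Theorem 2.5** (Section 7). *There are $r_0,c_0\in(0,\frac14)$ such that the following holds in both cases of Theorem 2.3.*

(a) *Suppose that $B(y,r)$ is good and $|q|\le r^{-2}$. Let $u>0$ be such that $-(\Delta+V+q)u$ is a non-negative constant on $B(y,r)$. Then $\sup_{B(y,r/2)}u\le C\inf_{B(y,r/2)}u$.*

(b) *$\mathbb P(B(y,r)\text{ is not good})\le e^{-1/(32r)}$ for $r\le\min(r_0,L/4)$.*

(c) *$\mathbb P_x(B(y,r)\text{ is not good})\le2e^{-1/(16r)}$ for $r\le4\ell_x$, where $\ell_x=c_0(1+|x|)^{-2/d}$.*

The last ingredient describes the noise as seen from a point sampled from $\psi^2$. Let $\zeta=\zeta_y$ be the uniform probability density on $B(y,1)$, and put
$$a=a(y)=\int\zeta_\varepsilon\psi^2,\qquad d\mathbb Q_y=a(y)\,d\mathbb P_x .$$
By translation invariance, $\mathbb Q_y$ is a probability measure.

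**Theorem 2.6** (Section 6). *Fix $x$. For large $L$ and any jointly measurable family of events $(A_E)_{E\le x}$,*
$$\int_0^1\mathbb Q_y\big(\xi-s\zeta\in A_{\lambda(\xi)}\big)\,ds\le C\sup_{E\in[x-1,x]}\mathbb P_E(A_E)^{1/2}+Ce^{-cL^d},$$
*with constants depending only on $x$.*

We can now state the results for the Anderson Hamiltonian itself.

**Theorem 2.7** (Delocalisation). *Let $d=3$ and $m\ge2$. There are $x_0$ and $C$ such that for all $x\le x_0$:*

(a) *$\mathbb E_x\langle\psi^m\rangle\le C$ for all $L\ge2$.*

(b) *$\lim_{\delta\downarrow0}\liminf_{L\to\infty}\mathbb P_x(\lambda_1-\lambda_2\ge\delta L^{-2})=1$.*

(c) *As $L\to\infty$, $\hat\mu$ converges weakly to Lebesgue measure in $\mathbb P_x$-probability.*

**Theorem 2.8** (Two dimensions). *Let $d=2$. For every $x\in\mathbb R$ and $\delta>0$,*
$$\lim_{L\to\infty}\mathbb E_x\,(\mu\otimes\mu)\{(y,z):|y-z|>\delta L\}=0 .$$

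**Theorem 2.9** (Localisation). *Let $d\in\{2,3\}$. There is $x_1$ such that for all $x\ge x_1$,*
$$\sup_{L\ge2}\ \mathbb E_x\iint e^{|y-z|^{1/8}}\mu(dy)\,\mu(dz)<\infty .$$

By translation invariance, each of the last two theorems implies that $\hat\mu\to\delta_Z$ in law.

It suffices to prove the three theorems for the smooth operator, uniformly in $\varepsilon$. Indeed, the limiting eigenvalue is the sum of the Gaussian variable $\langle\xi\rangle$ and an independent variable. Hence $\mathbb P(\lambda=x)=0<\mathbb P(\lambda<x)$, and at fixed $L$ the estimates pass to the limit by Theorem 2.1(a) and Fatou's lemma.

## 3 Proof of Theorem 2.7

Let $d=3$, let $x$ be very negative and let $L\ge L_x$. Put $\ell=\ell_x$. Theorem 2.3(b) gives
$$p\ell\ge c|x|^{1/3},\qquad p^2\ell^3\ge c,\qquad p^2L^3\ge c|x|^{1/2}.\tag{3.1}$$
On $\{\lambda<x\}$ define
$$H=x-\mathscr H,\qquad\varphi=L^{-3}H^{-1}1,\qquad\Phi=\varphi/p,\qquad\gamma=pL^3(x-\lambda).$$
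The function $\Phi$ is positive, and it is stationary under $\mathbb P_x$. The main step is a lower bound on it.

**Theorem 3.1.** *For every $m\geq 1$ there are $x_0$ and $C$ such that $\mathbb E_x\Phi(y)^{-m}\le C$ for all $x\le x_0$ and $L\ge L_x$.*

In its proof, $o(1)$ refers to $x\to-\infty$ and is uniform in $L$ and $\varepsilon$. Fix $y$. Let $\nu$ be the uniform probability density on $B(y,\ell)$, let $k(z)=(\ell+|z-y|)^{-2}$, and put
$$\Lambda=\frac1{p\ell}+\Phi(y)^2\Big(\frac1p\int k^2\Phi^{-2}+\langle\Phi^{-1}\rangle\Big).$$
The dimension enters through the bound $\int k^2\le C/\ell$, which is uniform in $L$.

**Lemma 3.2.** *For $t>0$ we have $\mathbb P_x(\Lambda\le t)\le e^{-c/t}+o(1)$.*

*Proof.* Since $H\varphi=L^{-3}$, every $u=\varphi v$ satisfies
$$(u,Hu)=\int\varphi^2|\nabla v|^2+\langle\varphi v^2\rangle.\tag{3.2}$$
By Theorem 2.5, outside an event of probability $o(1)$, the function $\varphi$ is comparable to $\varphi(y)$ on $B=B(y,2\ell)$. Poincaré's inequality then gives
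$$\langle(v-\langle v\rangle_B)^2\rangle_B\le C\ell^{-1}\int_B|\nabla v|^2\le C\ell^{-1}\varphi(y)^{-2}(u,Hu).$$
The gradient of the Green function of $\Delta$ on $\mathbb T_L$ is bounded by $C|z|^{-2}$, so $|\langle v\rangle_B-\langle v\rangle|\le C\int k|\nabla v|$. By Cauchy–Schwarz,
$$(\langle v\rangle_B-\langle v\rangle)^2\le C(u,Hu)\int k^2\varphi^{-2},\qquad\langle v\rangle^2\le\langle\varphi^{-1}\rangle(u,Hu).$$
Adding the three estimates yields
$$p^{-1}\int\nu_\varepsilon u^2\le Cp^{-1}\varphi(y)^2\langle v^2\rangle_B\le C\Lambda\,(u,Hu).$$
Thus $\Lambda\le t$ implies $H>c\nu_\varepsilon/(tp)$. By (2.1) this has probability at most $e^{-c/t}$. ∎

**Lemma 3.3.** *Let $n\ge8$ and $s_0\le2^{-7}$. If*
$$\mathbb P_x(\Phi(y)\le s_0)\le s_0^n,\tag{3.3}$$
*then $\mathbb P_x(\Phi(y)\le s)\le s_0^n(s/s_0)^{n/2}$ for all $s\le s_0$. Consequently*
$$\mathbb E_x\Phi(y)^{-m}\le2s_0^{-m}\quad(1\le m\le n/4),\qquad\mathbb E_x(\Phi(y)^{-1}-s_0^{-1})_+\le s_0^{n-1}.\tag{3.4}$$

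*Proof.* Put $S(s)=\mathbb P_x(\Phi(y)\le s)$. Since $H\ge x-\lambda$, we have $\langle\Phi\rangle\le1/\gamma$. By (3.1) and (2.1) with constant $W$, we have $\mathbb P_x(\gamma\le\frac18)\le\frac14$. By stationarity, $\mathbb P_x(\Phi(y)>8\langle\Phi\rangle)\le\frac18$. Hence $S(64)\ge\frac12$.

Let $X$ be the diffusion generated by $\Delta$. The Feynman–Kac formula reads
$$\varphi(y)=L^{-3}\int_0^\infty E_y\exp\Big(\int_0^t(V(X_s)-x)\,ds\Big)dt,$$
and the right side is infinite if $\lambda\ge x$. By Hölder's inequality it is log-convex in $\xi$. The set $\{(\xi,t):\lambda<x,\ \Phi(y)\le e^t\}$ is therefore convex, so $t\mapsto\log S(e^t)$ is concave (see 6.1(a)).

We may assume $S(s_0)>0$. The slope of this concave function between $\log s_0$ and $\log64$ is at least
$$\frac{n\log(1/s_0)-\log2}{\log(64/s_0)}\ge\frac n2 .$$
Concavity gives the tail bound, and (3.4) follows by integration. ∎

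*Proof of Theorem 3.1.* Let $n=4m+8$. We choose first $s_0$ small and then $x_0$ very negative, and show that for all $L\ge L_x$,
$$\mathbb P_x(\Phi(y)<2s_0)\le\tfrac12s_0^n.\tag{3.5}$$
Lemma 3.3 then gives the theorem.

• *The bound (3.3) implies (3.5).* By (3.4) and (3.1),
$$\mathbb E_x\,p^{-1}\!\int k^2\Phi^{-2}\le Cs_0^{-2}/(p\ell)=o(1).$$
By (3.4) and Markov's inequality, $\langle\Phi^{-1}\rangle\le s_0^{-1}+s_0^{-3/2}$ outside an event of probability $s_0^{n+1/2}$. So, outside an event of probability $s_0^{n+1/2}+o(1)$, the inequality $\Phi(y)<2s_0$ forces $\Lambda\le Cs_0^{1/2}$. Lemma 3.2 now gives
$$\mathbb P_x(\Phi(y)<2s_0)\le s_0^{n+1/2}+e^{-c/\sqrt{s_0}}+o(1)\le\tfrac12s_0^n .$$

• *The bound (3.5) holds for $L=L_x$.* In this case $\mathbb P(\lambda<x)\ge e^{-CL^3x^2}=e^{-C'/L}$. Take $\alpha>0$ small and cover the torus by $C\alpha^{-3}$ balls of radius $\alpha L/2$. By Theorem 2.5(b), the $\mathbb P_x$-probability that one of the doubled balls is not good is at most
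$$C\alpha^{-3}\exp\Big(\frac{C'}L-\frac1{32\alpha L}\Big).$$
For a small fixed $\alpha$ this is $o(1)$. When all these balls are good, chaining Theorem 2.5(a) gives $\sup\Phi\le C\inf\Phi$, and hence $\Lambda\le C(p\ell)^{-1}+C\Phi(y)$. By Lemma 3.2, the left side of (3.5) is at most $e^{-c/s_0}+o(1)$.

• *Continuity in $L$.* Fix $x$ and $\varepsilon$, and realise all the noises by rescaling one white noise on the unit torus. The Fourier series of $V(L\,\cdot)$ shows that this function is almost surely continuous in $L$ for the supremum norm. Since $\mathbb P(\lambda=x)=0$, both $p=-\mathbb E_x\langle\xi\rangle$ and the law of $\Phi(0)$ under $\mathbb P_x$ are continuous in $L$.

By the portmanteau theorem, the set of $L\ge L_x$ satisfying (3.5) is closed, and (3.3) holds in a neighbourhood of each of its points. The first step shows that this set is also open. It is non-empty by the second step, so it equals $[L_x,\infty)$. ∎

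We next turn the lower bound into upper bounds by testing against the solution for a slightly lowered potential. From here on $L\ge2$.

**Lemma 3.4.** *For every $m\ge1$ there are $x_0$ and $C$ such that $\mathbb E_x(u(y)/\langle u\rangle)^m\le C$ for all $x\le x_0$ and $u\in\{\psi,\varphi\}$.*

*Proof.* Let $W=\nu/p$. Then $p\int W=1$, and $\|W\|\le C$ by (3.1). Let $\tilde\Phi$ be the function $\Phi$ computed from $\xi-W$. Since $\lambda$ is increasing in $\xi$, the Cameron–Martin formula gives
$$\mathbb E_x\tilde\Phi(z)^{-2m}\le\mathbb E_x\big[\Phi(z)^{-2m}e^{-\xi(W)}\big]\le C.\tag{3.6}$$
The last step uses Cauchy–Schwarz, Theorem 3.1 and (2.1).

Test the equation $(H+W_\varepsilon)p\tilde\Phi=L^{-3}$ against $u$. Since $Hu\ge0$, we obtain $\int\nu_\varepsilon\tilde\Phi u\le\langle u\rangle$. Hence $\langle\tilde\Phi u\rangle_B\le C\langle u\rangle$ for $B=B(y,\ell/2)$.

Let $r$ be the largest of the numbers $2^{-j}\ell$, $j\ge0$, for which $B(y,r)$ is good and $|\lambda|\le r^{-2}$. By Theorem 2.5(a) and Cauchy–Schwarz,
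$$u(y)\le C\langle u^{1/2}\rangle_{B(y,r/2)}^2\le C(\ell/r)^6\langle\tilde\Phi^{-1}\rangle_B\,\langle u\rangle .$$
By Theorem 2.5(c) and (2.1),
$$\mathbb P_x(r<2^{-j}\ell)\le2e^{-2^j/(16\ell)}+e^{-pL^3(4^j\ell^{-2}-|x|)} .$$
So $\ell/r$ has bounded moments of every order. Together with (3.6), this proves the lemma. ∎

*Proof of Theorem 2.7.* Part (a) follows from Lemma 3.4, because $\langle\psi\rangle\le1$.

(b) The span of the first two eigenfunctions contains some $u=\varphi v\ne0$ with $\langle v\rangle=0$. The Sobolev–Poincaré inequality $\langle v^4\rangle^{1/4}\le CL\langle|\nabla v|^{12/7}\rangle^{7/12}$ and Hölder's inequality give
$$\langle u^2\rangle\le CL^2\langle\Phi^4\rangle^{1/2}\langle\Phi^{-12}\rangle^{1/6}\langle\varphi^2|\nabla v|^2\rangle .$$
By (3.2),
$$x-\lambda_2\ge cL^{-2}\langle\Phi^4\rangle^{-1/2}\langle\Phi^{-12}\rangle^{-1/6}.$$
The variables $\gamma$ and $1/\gamma$ are tight by (2.1). Both averages are therefore tight, by Theorem 3.1, Lemma 3.4 and $\langle\Phi\rangle\le1/\gamma$. Since $x-\lambda_1=\gamma/(pL^3)$, part (b) follows.

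(c) Fix $x$ and let $L\to\infty$, allowing $\varepsilon$ to depend on $L$. Let $g\ge0$ be continuous on the unit torus. Put $Y=\int g\,d\hat\mu$ and $W=tg(\cdot/L)/(pL^3)$, where $t>0$.

When $\lambda_1-\lambda_2\ge2\|W\|_\infty$, first order perturbation theory for $\lambda$ has an error of at most $2\|W\|_\infty^2/(\lambda_1-\lambda_2)$. By (b), it follows that $pL^3(\lambda(\xi+W)-\lambda)-tY\to0$ in probability. On the other hand $\|W\|\to0$, so (2.1) gives
$$\mathbb P_x\big(\gamma>pL^3(\lambda(\xi+W)-\lambda)\big)\to e^{-t\int g}.\tag{3.7}$$

Adding a constant to $\xi$ does not change $Y$. For bounded $f$ and $s\ge0$, the Cameron–Martin formula therefore gives
$$\mathbb E_x[f(Y);\gamma>s]=\mathbb E_x\Big[f(Y)\exp\Big(\frac{s\langle\xi\rangle}p-\frac{s^2}{2p^2L^3}\Big)\Big].$$
By (2.1), the first two moments of the exponential tend to $e^{-s}$ and $e^{-2s}$. So in any subsequential limit of $(Y,\gamma)$, the variable $\gamma$ is standard exponential and independent of $Y$. Then (3.7) says that $\mathbb Ee^{-tY}=e^{-t\int g}$ for all $t>0$. Hence $Y=\int g$ in the limit. ∎

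## 4 Proof of Theorem 2.8

Let $d=2$ and fix $x$. Write $\rho=\psi^2$ and $\rho(B)=\int_B\rho$. The quantity to be estimated is
$$T(r,K)=\mathbb E^{\mathbb Q_y}\Big[1-\frac{\rho(B(y,5r))}{\rho(B(y,Kr))}\Big],$$
which does not depend on $y$. Throughout, $K\ge64$ is a power of two, $r\ge4$ and $R:=Kr\le L$.

**4.1 Harmonic coordinates.** For $\ell=2^{-j}L$ with $j\geq1$, divide the torus into nested dyadic squares of side $\ell$. On each square $S$, let $\theta_\ell=(\theta^1,\theta^2)$ solve
$$\operatorname{div}(\rho\nabla\theta^i)=0\ \text{ in }S,\qquad\theta^i(z)=z_i\ \text{ on }\partial S.$$
Then $\theta_\ell(S)\subset S$ by the maximum principle, and $\int_S\rho|\nabla\theta_\ell|^2\le2\rho(S)$. Put $\sigma(\ell)=\mathbb E_x\langle\rho|\nabla\theta_\ell|^2\rangle\le2$. For $\ell<\ell'$, orthogonality gives
$$\mathbb E_x\langle\rho|\nabla\theta_\ell-\nabla\theta_{\ell'}|^2\rangle=\sigma(\ell)-\sigma(\ell').\tag{4.1}$$
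In particular $\sigma$ is decreasing.

For $\ell\le r/8$, we measure how far $\theta_\ell$ is from being harmonic near $y$ by
$$\beta(y)=\frac\ell r+\Big(\frac1{\rho(B(y,5r))}\min_\Theta\int_{B(y,2r)}\rho|\nabla\theta_\ell-\nabla\Theta|^2\Big)^{1/2}.$$
The minimum is over all $\mathbb R^2$-valued $\Theta\in H^1$ with $\operatorname{div}(\rho\nabla\Theta^i)=0$ in $B(y,2r)$.

**Lemma 4.2.** *For all $K$ and $\eta>0$ there is $C$ such that, for large $L$ and all $r,\ell,y$ as above,*
$$T(r,K)\le\eta+C\big(\mathbb E^{\mathbb Q_y}\beta(y)\big)^{1/2}.$$

*Proof.* Constants may depend on $x$, $K$ and $\eta$. Let $W$ equal $R^{-2}$ on $B(y,R+1)\setminus B(y,4r)$ and vanish elsewhere. Put
$$b=\int W_\varepsilon\rho,\qquad M=R^{-2}\rho(B(y,5r))+b .$$
Then $T(r,K)\le\mathbb E^{\mathbb Q_y}[b/M]$. We move the noise along a flow that preserves $\lambda$, and find an observable of size $O(\beta)$ whose velocity is $-2b/M+O(\beta)$.

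• *The flow.* Consider the following conditions on a level $E\in[x-1,x]$ and a noise:

1. $E-\mathscr H\ge2\tau R^{-2}1_{B(y,2R)}$;
2. the balls of radius $r_*$ around the points of a maximal $r_*/4$-separated subset of $B(y,2)$ are good;
3. $|\xi(W)|+|\xi(\zeta)|\le1/\tau$.

By (2.1) and Theorem 2.5(c), their $\mathbb P_E$-probability is uniformly close to one if $\tau$ and $r_*$ are small. By Theorem 2.6, there is an event $G$ with $\mathbb Q_y(G)\ge1-\eta$ on which $\lambda\ge x-1$ and the conditions hold for $(\lambda,\xi-s\zeta)$ for some $s\in[0,1]$.

On $G$, condition 1 gives $\lambda(\xi+tW-\zeta)\le\lambda(\xi)\le\lambda(\xi+tW)$ for $t\in[0,\tau]$. So there is a unique $s_t\in[0,1]$ such that
$$\xi_t=\xi+tW-s_t\zeta\qquad\text{satisfies}\qquad\lambda(\xi_t)=\lambda(\xi).$$
The derivatives of $\lambda$ in the directions $W$ and $\zeta$ are $L^{-2}b$ and $L^{-2}a$. Hence $\dot s_t=b/a$.

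Write $\xi=\xi^\perp+uW+v\zeta$, where $\xi^\perp$ is independent of the Gaussian pair $(u,v)$. In the coordinates $(u,\lambda)$ we have $a\,du\,dv=L^2du\,d\lambda$, and the flow is a translation in $u$. By condition 3, the Gaussian density changes by a bounded factor along the flow. Therefore
$$\mathbb E^{\mathbb Q_y}[1_G\,\beta(\xi_t)]\le C\,\mathbb E^{\mathbb Q_y}\beta\qquad(0\le t\le\tau).\tag{4.2}$$

• *The velocity of $\psi$.* We work on $G$ and evaluate all objects at $\xi_t$. Let $f$ be $\partial_t\log\psi$ plus the constant that makes $\int f\zeta_\varepsilon\rho=0$. Differentiating the eigenvalue equation gives
$$-\operatorname{div}(\rho\nabla f)=\big(W_\varepsilon-\tfrac ba\zeta_\varepsilon\big)\rho .\tag{4.3}$$

By condition 2 and Theorem 2.5(a), $\sup\rho\le C\inf\rho$ on $B(y,2)$. Poincaré's inequality thus gives $\int\zeta_\varepsilon f^2\rho\le C\int\rho|\nabla f|^2$. By condition 1, $\lambda-\mathscr H+\zeta_\varepsilon\ge\tau R^{-2}1_{B(y,2R)}$. Applying this to $f\psi$, we get
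$$R^{-2}\int_{B(y,2R)}\rho f^2\le C\int\rho|\nabla f|^2 .$$
By (4.3), $\int\rho|\nabla f|^2=\int W_\varepsilon f\rho\le(b\int W_\varepsilon f^2\rho)^{1/2}$. It follows that
$$\int\rho|\nabla f|^2\le CM,\qquad r^{-2}\int_{B(y,2R)}\rho f^2\le CM.\tag{4.4}$$

Let $D$ be the union of the squares contained in $B(y,2r)$. Testing the equation for $\theta^i$ on each square against $f^2(\theta^i-z_i)$ gives
$$\int_D\rho f^2|\nabla\theta_\ell|^2\le C\int_D\rho\,(f^2+\ell^2|\nabla f|^2)\le Cr^2M.\tag{4.5}$$
The bounds (4.4) and (4.5) also hold with $1$ in place of $f$.

• *The observable.* Choose a smooth $U$ that vanishes on $B(y,\frac54r)$, equals $1$ outside $B(y,\frac74r)$, and satisfies $|\nabla^kU|\le Cr^{-k}$ for $k\le3$. Let $z_S$ be the centre of $S$. For $h\in\{1,f\}$ put
$$J_h=\sum_S\sum_{i,j}\partial_i\partial_jU(z_S)\int_Sh\rho\,\nabla\theta^i\cdot\nabla\theta^j .$$
Only squares in $D$ contribute. By (4.5), replacing $z_S$ by $\theta_\ell(z)$ changes $J_h$ by at most $CM\ell/r$. For any $\Theta$ as in the definition of $\beta$, the chain rule shows that the resulting expression equals
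$$\sum_i\int\rho\,\nabla\big(h\,\partial_iU\circ\theta_\ell\big)\cdot\nabla(\theta^i-\Theta^i)-\int\rho\,\nabla h\cdot\nabla(U\circ\theta_\ell).$$

For the optimal $\Theta$, the first term is at most $C\beta M$ in absolute value, by (4.4) and (4.5). The function $U\circ\theta_\ell$ is $0$ on the support of $\zeta_\varepsilon$ and $1$ on the support of $W_\varepsilon$. By (4.3), the last integral therefore equals $b$ when $h=f$. We conclude that
$$|J_1|\le C\beta M,\qquad|J_f+b|\le C\beta M .$$

The ratios $J_1/M$ and $b/M$ do not change when $\rho$ is multiplied by a constant. So we may differentiate them as if $\partial_t\rho=2f\rho$. Since $\partial_t\theta^i$ vanishes on each $\partial S$, this gives $\partial_tJ_1=2J_f$. By (4.4), $|\partial_tb|+|\partial_tM|\le CM$. Hence
$$\Big|\partial_t\frac{J_1}M+\frac{2b}M\Big|\le C\beta,\qquad\Big|\partial_t\frac bM\Big|\le C .$$
As $b/M\le1$, we obtain on $G$
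$$\Big(\frac bM(\xi)\Big)^2\le C\int_0^\tau\frac bM(\xi_t)\,dt\le C\Big(\beta(\xi_0)+\beta(\xi_\tau)+\int_0^\tau\beta(\xi_t)\,dt\Big).$$
Taking expectations and using (4.2) proves the lemma. ∎

**Lemma 4.3.** *If $Kr/2$ is a dyadic side length, then $\sigma(Kr/2)\le C(T(r,K)+1/K)$ with an absolute constant $C$.*

*Proof.* Let $S$ have side $Kr/2$ and put $S^\circ=\{y:B(y,10r)\subset S\}$. For $y\in S^\circ$ there is a map with bounded gradient that is constant on $B(y,5r)$ and is the identity outside $B(y,10r)$. Comparing $\theta=\theta_{Kr/2}$ with this map gives
$$\frac1{\rho(S)}\int_S\rho|\nabla\theta|^2\le C\Big(1-\frac{\rho(B(y,5r))}{\rho(B(y,Kr))}\Big).$$
The left side is also at most $2$, and $\int_{S^\circ}a\le\rho(S)$. Therefore
$$\int_S\rho|\nabla\theta|^2\le C\int_{S^\circ}a(y)\Big(1-\frac{\rho(B(y,5r))}{\rho(B(y,Kr))}\Big)dy+2\Big(\rho(S)-\int_{S^\circ}a\Big).$$
Take expectations and use $|S\setminus S^\circ|\le C|S|/K$. ∎

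*Proof of Theorem 2.8.* If $|y-z|<2r$, then $\rho(B(y,5r))\ge\rho(B(z,3r))\ge\int_{B(z,2r)}a$. By Fubini's theorem, every $g\ge0$ therefore satisfies
$$\int\frac{a(y)}{\rho(B(y,5r))}\Big(\int_{B(y,2r)}g\Big)dy\le\int g.\tag{4.6}$$

• *We have $\sigma(\ell)\to0$ as $\ell\to\infty$, uniformly in $L$ and $\varepsilon$.* Fix $K$ and $\eta$, then a large integer $n$, and let $L$ be large. Let $\ell_0$ be the dyadic side length in $[4,8)$ and put $\ell_i=4^{ni}\ell_0$. For some $i<n$ we have $\sigma(\ell_i)-\sigma(\ell_{i+1})\le2/n$.

Take $\ell=\ell_i$ and $r=2^n\ell_i$. For at least half of all points $y$, the ball $B(y,2r)$ lies in a single square of side $\ell_{i+1}$, so that $\Theta=\theta_{\ell_{i+1}}$ is admissible. By (4.1) and (4.6), one of these points satisfies
$$\mathbb E^{\mathbb Q_y}\beta(y)\le2^{-n}+2n^{-1/2}.$$
For large $n$, Lemma 4.2 gives $T(r,K)\le2\eta$. By Lemma 4.3 and monotonicity, $\sigma(\ell')\le C(\eta+1/K)$ for all $\ell'\ge8K4^{n^2}$. Since $K$ and $\eta$ are arbitrary, the claim follows.

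• *The largest scale.* Now take $r=L/K$, $\ell=2^{-n}r$ and $\Theta=0$. By (4.6), some $y$ satisfies $\mathbb E^{\mathbb Q_y}\beta(y)\le2^{-n}+\sigma(\ell)^{1/2}$. Let $L\to\infty$, then $n\to\infty$, and then $\eta\to0$ in Lemma 4.2. We obtain $T(L/K,K)\to0$ for every $K$. Finally, $B(y,L)$ is the whole torus, so
$$\mathbb E_x(\mu\otimes\mu)\{|y-z|>5L/K+2\}\le T(L/K,K).\qquad∎$$

## 5 Proof of Theorem 2.9

Let $\alpha>0$ be small. For $k\ge0$ put $r_k=100^k$ and $\alpha_k=\alpha^{2^k}$. Put $\delta_0=\alpha^{-2}$, and $\delta_k=\alpha_k$ for $k\ge1$. We use only scales with $6r_k\le L$. Let $N_k$ be a maximal $r_k$-separated subset of the torus.

Fix a level $E$. Call $y$ *$k$-resonant* if $\lambda(B(y,2r_k))>E-\delta_k$. Call $y$ *$0$-bad* if it is $0$-resonant. Call $y$ *$(k+1)$-bad* if it is $(k+1)$-resonant, or if $B(y,2r_{k+1})$ contains two $k$-bad points of $N_k$ at distance at least $6r_k$. Whether $y$ is $k$-bad depends only on the noise in $B(y,3r_k)$.

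**Lemma 5.1.** *If $y$ is not $k$-bad and $\mathscr Hu=Eu$ on $B(y,2r_k)$, then*
$$\|u\|_{L^2(B(y,r_k))}\le\alpha_k\|u\|_{L^2(B(y,2r_k))}.$$

*Proof.* If $y$ is not $k$-resonant and $g$ is a Lipschitz function vanishing outside $B(y,2r_k)$, then
$$\delta_k\|gu\|^2\le(gu,(E-\mathscr H)gu)=\|u\nabla g\|^2.\tag{5.1}$$
This settles $k=0$.

Suppose that $y$ is not $(k+1)$-bad. The distances from $y$ to the $k$-bad points of $N_k\cap B(y,2r_{k+1})$ then lie in an interval of length $12r_k$. So there is $s$ such that the interval $[s-20r_k,s+20r_k]$ lies in $[r_{k+1},2r_{k+1}]$ and contains none of these distances.

Let $S_j$ be the set of $z$ with $\big||z-y|-s\big|\le(3j+1)r_k$. Cover $S_j$ by balls $B(z,r_k)$ with $z\in N_k$. The induction hypothesis gives $\int_{S_j}u^2\le C\alpha_k^2\int_{S_{j+1}}u^2$ for $j\le3$. Apply (5.1) with a cutoff whose gradient is supported in $S_0$. This gives
$$\int_{B(y,r_{k+1})}u^2\le\alpha_k^{-2}(C\alpha_k^2)^4\int_{B(y,2r_{k+1})}u^2 .$$
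For small $\alpha$ the prefactor is at most $\alpha_k^4=\alpha_{k+1}^2$. ∎

**Lemma 5.2.** *If $\alpha$ is small and then $E$ is large, we have $\mathbb P_E(y\text{ is }k\text{-bad})\le\alpha_k^{1/8}$ for all $k$.*

*Proof.* Disjoint balls are not independent under $\mathbb P_E$, so we prove joint bounds. Consider finitely many pairs $(y_i,k_i)$ for which the balls $B(y_i,3r_{k_i})$ are disjoint. Let $A$ be the event that $\lambda<E$ and that each $y_i$ is $k_i$-resonant. We claim that
$$\mathbb P_E(A)\le\prod_iq_{k_i},\tag{5.2}$$
where $q_0=\mathbb P(y\text{ is }0\text{-resonant})^{1/2}$ and $q_k=C(\alpha_kr_k^d)^{1/4}$ for $k\ge1$.

By Cauchy–Schwarz it is enough to obtain the bound $\prod_i q_{k_i}^2$ in two cases: all $k_i$ are zero, or none is. The first case follows from Pitt's inequality 6.1(c) and independence under $\mathbb P$.

In the second case let $W_s=\sum_is_i1_{B(y_i,\frac52r_{k_i})}$, with $s_i\in[0,r_{k_i}^{-d}]$. Then $A-W_s$ is contained in
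$$A_s=\big\{\lambda<E,\ \ \lambda(B(y_i,2r_{k_i}))+s_i\in(E-\alpha_{k_i},E)\text{ for all }i\big\}.$$
By Cauchy–Schwarz, the Cameron–Martin formula and (2.1),
$$\mathbb P_E(A)^2\le\mathbb E_E\big[1_Ae^{\xi(W_s)-\frac12\|W_s\|^2}\big]\,\mathbb E_E\,e^{-\xi(W_s)+\frac12\|W_s\|^2}\le\mathbb P_E(A_s)\,e^{p(E)\int W_s+\|W_s\|^2}.$$
For $E\ge0$, the last factor contributes at most a constant per ball, by Theorem 2.3(a). The average of $\mathbb P_E(A_s)$ over $s$ is at most $\prod_i\alpha_{k_i}r_{k_i}^d$. This proves (5.2).

Now allow some of the $y_i$ to be required to be bad rather than resonant. Expand the definition of badness repeatedly and use a union bound. The balls stay disjoint, so (5.2) continues to hold with factors $\bar q_k$ for the bad points, where
$$\bar q_0=q_0,\qquad\bar q_{k+1}=q_{k+1}+C_*\bar q_k^{\,2},$$
and $C_*\geq1$ bounds the number of pairs of net points.

For small $\alpha$ we have $q_k\le\alpha_k^{1/8}/(4C_*)$ for all $k\ge1$. The same holds for $k=0$ when $E$ is large, by Theorem 2.3(a) on a torus of side $8$. Induction gives $\bar q_k\le\alpha_k^{1/8}/(2C_*)$. ∎

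*Proof of Theorem 2.9.* Choose $x_1$ so that Lemma 5.2 holds for $E\ge x_1-1$. We may assume that $L$ is large. Let $|y-z|\ge10$, and choose $k$ with $r_k\le|y-z|/10<r_{k+1}$.

Adding multiples of $\zeta_y$ to the noise does not affect whether $z$ is $k$-bad at a given level. By Theorem 2.6 and Lemma 5.2,
$$\mathbb Q_y(z\text{ is }k\text{-bad at level }\lambda)\le C\alpha_k^{1/16}+Ce^{-cL^d}.$$
Off this event, Lemma 5.1 gives $\mu(B(z,1))\le\alpha_k^2$. Since $2^k\ge r_k^{1/7}$, it follows that
$$\mathbb E_x\big[a(y)\,\mu(B(z,1))\big]\le Ce^{-c|y-z|^{1/7}} .$$
This bound is trivial for $|y-z|<10$. Multiplying by $L^{-d}e^{|y-z|^{1/8}}$ and integrating over $y$ and $z$ proves the theorem. ∎

## 6 Shifts of the conditioned noise

**6.1 Gaussian inequalities.** We use three classical facts.

(a) (Prékopa, Borell [5].) If a set of pairs $(\xi,t)$ is convex, then the probability of its section at $t$ is log-concave in $t$.

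(b) (Maurey [17].) Let $\mathbb P'$ be $\mathbb P$ conditioned on a convex event, possibly the whole space. For every event $A$ and every $t>0$,
$$\mathbb P'\big(\xi\notin A+\{h:\|h\|\le t\}\big)\le e^{-t^2/4}/\mathbb P'(A).$$
This follows from the Gaussian Prékopa–Leindler inequality; see [10] for infinite dimensions.

(c) (Pitt [21].) Since $V$ has non-negative covariances, decreasing events of $V$ are positively correlated.

*Proof of Theorem 2.2.* The equality in (2.1) is the Cameron–Martin formula. The bounded linear functional $W\mapsto\mathbb E_x\xi(W)$ is translation invariant, so it is a multiple of $\int W$. Differentiating the equality along constant $W$ shows that $\mathbb E_x\xi(W)=-p\int W$. The lower bound is then Jensen's inequality.

As a supremum of affine functions, $\lambda$ is convex in $\xi$. By 6.1(a), $t\mapsto\log\mathbb P(\lambda(\xi+tW)<x)$ is concave. Its derivative at $0$ is $-p\int W$, which gives the upper bound. For constant $W$, the same concavity shows that $F$ is convex.

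Finally, $p\ge0$ because $F$ is decreasing. The lower bound with $W=-p$ gives $0\le F(x+p)\le F(x)-p^2/2$. ∎

*Proof of Theorem 2.6.* Apply the Cameron–Martin formula with the shift $s\zeta$. Then substitute $E=\lambda(\xi+s\zeta)$, for which $dE=L^{-d}a(\xi+s\zeta)\,ds$ and $E\ge\lambda(\xi)$. The left side in the theorem is thus at most
$$L^d\int_{-\infty}^x\frac{\mathbb P(\lambda<E)}{\mathbb P(\lambda<x)}\,\mathbb E_E\big[e^{|\xi(\zeta)|}1_{A_E}\big]\,dE .$$
By (2.1), the ratio is at most $e^{-p(x)L^d(x-E)}$, and the expectation is at most $Ce^{p(E)}\mathbb P_E(A_E)^{1/2}$. Split the integral at $x-1$ and use Theorem 2.3(a). ∎

## 7 Good balls and the pressure

**Lemma 7.1.** *There is $r_0>0$ such that, for $t\ge1$ and $r\le\min(r_0,L/4)$,*
$$\mathbb P(B(y,r)\text{ is not }t\text{-good})\le\exp(-t^2r^{d-4}/32).$$

*Proof.* The event depends only on the noise in $B(y,r+\varepsilon)$. So we may work on $\mathbb R^d$ and take $y=0$.

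The limit in Theorem 2.1(b) is continuous, non-negative, stationary in space and not identically zero. Hence there are $t_0,\tau,r_0,c>0$ with the following property. For all small $\varepsilon$, on an event $A$ of probability at least $c$, the solution $u$ satisfies $\max u\le2\min u$ on $[t_0,t_0+\tau]\times B(0,r_0)$.

Let $w$ be the average of $u/\min u$ over this time interval. On $A$ we have $1\le w\le2$ and $|(\Delta+V)w|\le1/\tau$. After decreasing $r_0$, the function $U=(\Delta+V)w/w$ has norm at most $\frac12r^{d/2-2}$ in $L^2(B(0,r))$.

Adding $h$ to the noise replaces $U$ by $U+h_\varepsilon$. So the ball is $t$-good on $A+\{h:\|h\|\le\frac t2r^{d/2-2}\}$. Apply 6.1(b), and decrease $r_0$ again to absorb the factor $1/c$. ∎

**Lemma 7.2.** *Let $B$ have radius $r$. If $B$ is $t$-good, then $\lambda(B)\ge-C_1tr^{-2}$. If $B$ is good, then $\lambda(B)\le C_1r^{-2}$.*

*Proof.* For $v\in H^1_0(B)$ we have
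$$(wv,\mathscr Hwv)=-\int w^2|\nabla v|^2+\int w^2Uv^2 .$$
The last term is at most $4\|U\|\,\|v\|_{L^4}^2$ in absolute value. A bump function $v$ gives the first bound. The second follows from the Ladyzhenskaya inequality $\|v\|_{L^4}^2\le C\|\nabla v\|^{d/2}\|v\|^{2-d/2}$ and Young's inequality. ∎

*Proof of Theorem 2.3.* Let $r\le\min(r_0,L/4)$. As in [6], we use the IMS formula. It gives $\lambda\le\max_i\lambda(B_i)+Cr^{-2}$ for a suitable cover by $C(L/r)^d$ balls $B_i$ of radius $r$. By Lemmas 7.1 and 7.2 and Pitt's inequality,
$$F(C_2r^{-2})\le Cr^{-d}e^{-r^{d-4}/32}\le r,\tag{7.1}$$
after decreasing $r_0$. In particular $F(x)\to0$ uniformly as $x\to\infty$.

By Theorem 2.2, $\sqrt{2F}$ is decreasing and $1$-Lipschitz. Hence
$$\sqrt{2F(x)}\le1+C_2r^{-2}+\max(0,-x).\tag{7.2}$$
For lower bounds, we use $c(L/r)^d$ balls of radius $r$ whose centres are $4r$ apart. If $\varepsilon\le r$, their eigenvalues are independent, and so
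$$F(x)\ge-cr^{-d}\log\mathbb P\big(\lambda(B(y,r))<x\big).\tag{7.3}$$

(a) Take $r=r_0$. The upper bound is (7.2). With probability at least $\frac12$ we have $\lambda(B(y,r_0))\ge-C_1r_0^{-2}$. Shifting the noise by a constant on $B(y,2r_0)$ then shows that $\mathbb P(\lambda(B(y,r_0))\ge x)\ge c(x)$. So (7.3) gives $F(x)\ge c'(x)>0$.

Choose $x'>x$, independent of $L$ and $\varepsilon$, with $F(x')\le c'(x)/2$. By convexity,
$$p(x)\ge\frac{F(x)-F(x')}{x'-x}\ge \frac{c'(x)}{2(x'-x)}.$$

(b) Take $r=(C_1/|x|)^{1/2}$, which is admissible if $C_0$ is large. The upper bound is again (7.2). A ball of radius $r$ with $\lambda(B)<x$ is not good. So (7.3) and Lemma 7.1 give $F(x)\ge cr^{-4}\ge cx^2$. By convexity and (7.1),
$$p(x)\ge\frac{F(x)-F(C_2r^{-2})}{C_2r^{-2}+|x|}\ge c|x|.\qquad∎$$

*Proof of Theorem 2.5.* Part (b) follows from Lemma 7.1.

(a) Scale to $r=1$. For some constant $h\ge0$, the function $v=u/w$ solves
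$$-\operatorname{div}(w^2\nabla v)-w^2(U+q)v=hw .$$
This equation is uniformly elliptic, and its potential is bounded in $L^2$, where $2>d/2$. Local boundedness and the weak Harnack inequality [26] give, on the half ball,
$$\sup v\le C(\inf v+h),\qquad\inf v\ge c\|v\|_{L^s}$$
for some $s>0$.

Test the equation against $g^2/v$, where $g$ is a cutoff equal to $1$ on the half ball. This gives
$$h\int g^2/v\le4\int|\nabla g|^2+4\int|U+q|\le C .$$
By Jensen's inequality $\|v\|_{L^s}\ge ch$. Hence $h\le C\inf v$, and (a) follows.

(c) Let $r_1=16\ell_x$. The relative entropy of $\mathbb P_x$ with respect to $\mathbb P$ is $L^dF(x)$. The torus contains $c(L/r_1)^d$ disjoint translates of $B(y,2r_1)$, and relative entropy with respect to a product measure is superadditive. By stationarity and Theorem 2.3, the noise in $B(y,2r_1)$ therefore has relative entropy at most
$$Cr_1^dF(x)\le Cc_0^d .$$
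For small $c_0$, Pinsker's inequality and Lemma 7.1 show that $B(y,r_1)$ is good with $\mathbb P_x$-probability at least $\frac12$.

Let $r\le r_1/4$, so that $r_1^{d/2-2}\le\frac12r^{d/2-2}$. If $B(y,r_1)$ is good for $\xi$ and $\|h\|\le\frac12r^{d/2-2}$, then $B(y,r)$ is good for $\xi+h$. Applying 6.1(b) to $\mathbb P_x$ gives the bound $2e^{-r^{d-4}/16}\le2e^{-1/(16r)}$. ∎
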